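\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{repmain}{Theorem~\ref{main}}
\newtheorem*{repcases}{Corollary~\ref{cases}}
\newtheorem*{repsmall}{Theorem~\ref{small}}
\newtheorem*{replevy}{Theorem~\ref{levy}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\tn}{\textnormal}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zfc}{\tn{ZFC}}
\newcommand{\ad}{\tn{AD}}
\newcommand{\hod}{\tn{HOD}}
\newcommand{\od}{\tn{OD}}
\newcommand{\ub}{\tn{uB}}
\newcommand{\col}{\tn{Col}}
\newcommand{\sig}{(\Sigma^2_1)^{\tn{uB}}}
\newcommand{\res}{{\restriction}}

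\title[Two-way absoluteness between V and HOD]
{Two-way $(\Sigma^2_1)^{\tn{uB}}$ absoluteness between $\tn{V}$ and $\tn{HOD}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldberg and Hathaway showed, from a proper class of Woodin cardinals, that
true $\sig$ statements hold in $\hod$, allowing parameters that have
ordinal definable, universally Baire scales. We show that if $\hod$ also
covers the countable bounded subsets of some limit of Woodin cardinals, then
every universally Baire set of $\hod$ is an allowable parameter, and the
absoluteness goes in both directions (Theorem~\ref{main}). The same is true
if there is a supercompact cardinal and the $\hod$ hypothesis holds. This
answers two of their questions in these cases. From the Woodin cardinals
alone, we extend their theorem to the generic $\hod$ and the mantle
(Theorem~\ref{small}), and we prove two-way absoluteness, with the larger
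class of parameters, between $V$ and a L\'evy collapse of $\hod$
(Theorem~\ref{levy}).
\end{abstract}

\maketitle

\section{Introduction}

What Shoenfield's theorem does for $L$, a theorem of Goldberg and Hathaway
\cite{gh} does for $\hod$ in the presence of large cardinals. This paper is
about three ways of strengthening their theorem: allowing more parameters,
proving the converse, and replacing $\hod$ with smaller models.

Write $\Gamma^\infty$ for the class of universally Baire ($\ub$) sets of
reals. A $\sig$ statement $\varphi(C)$ about a set of reals $C$ is one of the
form
$$(\exists B\in\Gamma^\infty)\ \langle H(\omega_1),\in,B,C\rangle\models\psi,$$
and such a set $B$ is a \emph{witness} for it. Let $\Lambda$ be the class of
all $C$ such that both $C$ and its complement have scales that are
simultaneously $\od$ and $\ub$.

\begin{theorem}[{Goldberg--Hathaway \cite[Theorem 6.6]{gh}}]\label{ghthm}
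Suppose there is a proper class of Woodin cardinals. If $C\in\Lambda$ and
$\varphi(C)$ is a true $\sig$ statement, then
$\hod\models\varphi(C\cap\hod)$.
\end{theorem}

The parameters one would like to allow are the sets that are \emph{$\ub$ via
$\od$ trees}. These are exactly the reinterpretations in $V$ of the $\ub$ sets
of $\hod$. Goldberg and Hathaway ask whether $\sig$ statements also go up from
$\hod$ to $V$, and whether every set that is $\ub$ via $\od$ trees belongs to
$\Lambda$ \cite[Questions 1.1 and 1.2]{gh}. They show that both answers are
positive when $\hod$ has a proper class of Woodin cardinals, as it does if
there is an extendible cardinal and the $\hod$ hypothesis holds. We know of no
other work on these questions.

Our main theorem allows the Woodin cardinals to live outside $\hod$, provided
that $\hod$ covers the countable sets of the model where they live.

\begin{definition}
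A \emph{covering pair} is a pair $(N,\lambda)$ such that:
\begin{itemize}
\item[1)] $N$ is an inner model of $\zfc$ with $\hod\subseteq N$.
\item[2)] $\lambda$ is a strong limit cardinal of $V$ and a limit of Woodin
cardinals of $N$.
\item[3)] Every bounded subset of $\lambda$ that is countable in $N$ is
contained in a set that is countable in $\hod$.
\end{itemize}
\end{definition}

\begin{repmain}
Suppose there is a proper class of Woodin cardinals and there is a covering
pair. Let $C$ be $\ub$ via $\od$ trees. Then $C\in\Lambda$, and for every
$\sig$ statement $\varphi(C)$,
$$V\models\varphi(C)\iff\hod\models\varphi(C\cap\hod).$$
\end{repmain}

\begin{repcases}
Suppose there is a proper class of Woodin cardinals. Both questions have
positive answers if any one of the following holds:
\begin{itemize}
\item[a)] For some limit $\lambda$ of Woodin cardinals, every countable
bounded subset of $\lambda$ is contained in a set that is countable in $\hod$.
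\item[b)] Some strong limit cardinal is a limit of Woodin cardinals of $\hod$.
\item[c)] There is a supercompact cardinal and the $\hod$ hypothesis holds.
\end{itemize}
\end{repcases}

Condition a) concerns only an initial segment of the universe and mentions no
large cardinals of $\hod$. Conditions b) and c) weaken the two assumptions
from \cite{gh} mentioned above.

Our other two theorems need nothing beyond the Woodin cardinals. The first
contains Theorem~\ref{ghthm}. Recall that the \emph{mantle} is the
intersection of all grounds of $V$, and that the \emph{generic $\hod$} is the
intersection of the $\hod$s of all set forcing extensions of $V$. The generic
$\hod$ is contained in both $\hod$ and the mantle \cite{fhr}.

\begin{repsmall}
Suppose there is a proper class of Woodin cardinals.
\begin{itemize}
\item[1)] Every true $\sig$ statement without parameters holds in the generic
$\hod$, in the mantle, and in all of their set forcing extensions.
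\item[2)] If $C\in\Lambda$ and $\varphi(C)$ is a true $\sig$ statement, then
every set forcing extension of $\hod$ satisfies $\varphi$ of the
reinterpretation of $C\cap\hod$.
\end{itemize}
\end{repsmall}

The second says that the absoluteness in Theorem~\ref{main} always holds up to
a L\'evy collapse.

\begin{replevy}
Suppose there is a proper class of Woodin cardinals. Let $\nu$ be
inaccessible, let $C$ be $\ub$ via $\od$ trees, and let $\bar C=C\cap\hod$. A
$\sig$ statement $\varphi(C)$ is true if and only if $\col(\omega,{<}\nu)$
forces $\varphi(\bar C^{\dot g})$ over $\hod$.
\end{replevy}

We have not been able to remove the covering pair from Theorem~\ref{main}, so
the two questions remain open in full generality. Here is a special case of
the first that we cannot settle.

\begin{question}
Suppose there is a proper class of Woodin cardinals. Does $\hod$ satisfy that
every $\ub$ set has the perfect set property?
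\end{question}

The proof of the main theorem has two halves. In Section~\ref{sec:up} we build
$\od$ trees for all sets projective in $C$. The norms we use are the rank norms
behind the Martin--Solovay tree \cite{ms}. The idea of counting these norms by
the prewellorders they induce, and forming a semiscale from countably many of
them, is taken from Wilson \cite{wilson}. He obtains countability by
collapsing, while we have to obtain it inside $\hod$. Nothing makes the
resulting norms universally Baire, and Section~\ref{sec:scales} deals with
this. There we find an $\od$ tree that lies in a model of determinacy and
reaches past $C$. We then use the measures of that model, as in the analysis
of scales at the end of a gap \cite{jackson}, to see that enough of its rank
norms are universally Baire.

Section~\ref{sec:small} adapts the $A$-closure argument of $\Omega$-logic
\cite{bcl} and the Tree Stretching Lemma of \cite{gh}. Section~\ref{sec:levy}
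refines the common symmetric extensions of \cite[Section 4]{gh}.

\section{Preliminaries}

\emph{From now on we assume that there is a proper class of Woodin cardinals.}
Without a superscript, $\hod$ and $\od$ are computed in $V$. We write $\R$ for
${}^\omega\omega$, and subsets of $\omega^m\times\R^n$ count as sets of reals.
A countable sequence of sets of reals is identified with its join, which is
$\ub$ if each term is. A scale is identified with its sequence of
prewellorders.

For a tree $T$ on $\omega\times\theta$, let $T_s=\{t:(s,t)\in T\}$ and
$T_x=\bigcup_nT_{x\res n}$. Trees $T$ and $S$ are
\emph{$\kappa$-complementing} if $\col(\omega,\kappa)$ forces that they
project to complements. A set $A$ is $\ub$ if for every $\kappa$ there is such
a pair with $p[T]=A$. It is \emph{$\ub$ via $\od$ trees} if these pairs can be
chosen in $\hod$. The reinterpretation of $A$ in $V[g]$ is written $A^g$.

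We use two standard remarks freely. First, the statements $x\in p[T]$ and
$p[T]\cap p[S]=\emptyset$ are absolute between transitive models of $\zfc$.
Second, by homogeneity, a subset of $\hod$ that is definable in a
$\col(\omega,\kappa)$ extension from parameters in $\hod$ belongs to $\hod$
and does not depend on the generic filter.

\begin{fact}[Martin, Steel, Woodin]\label{basic}
Let $D\in\Gamma^\infty$ and let $g$ be set generic over $V$.
\begin{itemize}
\item[1)] $L(D,\R)\models\ad^+$, and every set of reals in $L(D,\R)$ is $\ub$.
The set $(D,\R)^\#$ exists and is $\ub$, and $D$ has a $\ub$ scale.
\item[2)] There is an elementary embedding
$j:L(D,\R)\to L(D^g,\R^{V[g]})$ with $j(D)=D^g$.
\item[3)] A $\sig$ statement $\varphi(D)$ holds in $V$ if and only if
$\varphi(D^g)$ holds in $V[g]$.
\end{itemize}
\end{fact}
\begin{proof}
See \cite{steel} and \cite[Fact 2.17 and Theorem 2.18]{gh}.
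\end{proof}

By 1), Wadge's lemma holds for $\Gamma^\infty$, so any two of the models
$L(D,\R)$ are comparable under inclusion. In 2), we have $j(X)=X^g$ for every
$X$ that is Wadge reducible to $D$. Being the sharp of a given set of reals is
a first order property over $H(\omega_1)$ with predicates for the two sets.
Finally, the leftmost branches of the trees $T_x$ define a scale on $p[T]$,
so 1) gives:
\begin{equation}\label{tame}
\parbox{0.82\textwidth}{If $T$ is an $\od$ tree and $T\in L(D,\R)$ for some
$D\in\Gamma^\infty$, then $p[T]$ has a scale that is $\od$ and $\ub$.}
\end{equation}

\begin{fact}[Goldberg--Hathaway]\label{ghfacts}\
\begin{itemize}
\item[1)] A set $A$ is $\ub$ via $\od$ trees if and only if it is the
reinterpretation in $V$ of a set $\bar A$ that is $\ub$ in $\hod$. In that
case $\bar A=A\cap\hod$.
\item[2)] Every set in $\Lambda$ is $\ub$ via $\od$ trees.
\item[3)] If $C\in\Lambda$, then every true $\sig$ statement $\varphi(C)$ has
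a witness in $\Lambda$.
\end{itemize}
\end{fact}
\begin{proof}
For 1) see Lemma 2.14 and Fact 2.15 of \cite{gh}, and for 2) see Lemma 6.4
there. Part 3) is established in the proof of \cite[Theorem 6.5]{gh}, from
Woodin's $\Sigma^2_1$ basis theorem with scales as parameters.
\end{proof}

Suppose a tree $T$ on $\omega\times\theta$ is $\gamma$-weakly homogeneous. We
use only the following consequence. There is a countable set $\mc U$ of
$\gamma$-complete ultrafilters on $\theta^{<\omega}$ such that for each
$x\in p[T]$ there are $\mu_n\in\mc U$, for $n<\omega$, satisfying:
\begin{itemize}
\item $T_{x\res n}\in\mu_n$ for all $n$.
\item Whenever $X_n\in\mu_n$ for all $n$, some $f\in{}^\omega\theta$ has
$f\res n\in X_n$ for all $n$.
\end{itemize}
We call such a sequence a \emph{complete tower for $x$}.

\begin{fact}[Woodin]\label{woodinwh}
It is a theorem of $\zfc$ that if $\delta$ is Woodin and $T,S$ are
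$\delta$-complementing, then $T$ is $\gamma$-weakly homogeneous for every
$\gamma<\delta$.
\end{fact}
\begin{proof}
See \cite[Section 4]{steel} or \cite[Section 3.3]{larson}.
\end{proof}

\begin{fact}\label{adfacts}
Let $D\in\Gamma^\infty$ and work in $L(D,\R)$. Let $\xi$ be an infinite
ordinal below some Suslin cardinal.
\begin{itemize}
\item[1)] The $\xi$-Suslin sets are not closed under complements.
\item[2)] Every tree on $\omega\times\xi$ is $\omega_1$-weakly homogeneous.
\end{itemize}
\end{fact}
\begin{proof}
The Suslin cardinals are closed below their supremum (Steel and Woodin; see
\cite{ketchersid}). So there is a largest Suslin cardinal $\xi'\le\xi$, and the
$\xi$-Suslin sets are just the $\xi'$-Suslin sets. This pointclass is
non-selfdual by a theorem of Kechris (see \cite[Section 3]{jackson}). Part 2)
is the theorem of Martin and Woodin \cite{mw}.
\end{proof}

\section{Upwards absoluteness}\label{sec:up}

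In this section and the next, fix a covering pair $(N,\lambda)$. All that we
need from the Woodin cardinals of $N$ is the following property of trees.

\begin{definition}
Given a tree $T$, a coloring $c:T\to\eta$, and $\sigma\subseteq\eta$, let
$T^\sigma$ be the tree of nodes of $T$ all of whose initial segments have
colors in $\sigma$. We say that $T$ is \emph{$\eta$-Lindel\"of} if for every
$c:T\to\eta$ there is a countable $\sigma\subseteq\eta$ with
$p[T^\sigma]=p[T]$.
\end{definition}

\begin{lemma}\label{lindelof}
Let $\delta$ be Woodin in $N$ and let $\eta<\delta$. If $T,S\in\hod$ are
$\delta$-complementing in $V$, then $T$ is $\eta$-Lindel\"of in $N$.
\end{lemma}
\begin{proof}
By absoluteness, $T$ and $S$ are $\delta$-complementing in $N$. Work in $N$,
and let $\mc U$ witness that $T$ is $\eta^+$-weakly homogeneous
(Fact~\ref{woodinwh}). Fix $c:T\to\eta$. Whenever $T_s\in\mu\in\mc U$, the
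function $t\mapsto c(s,t)$ is constant on a set $X_{s,\mu}\in\mu$ contained in
$T_s$. Let $\sigma$ be the countable set of these constant values. Given
$x\in p[T]$, take a complete tower $\langle\mu_n:n<\omega\rangle$ for $x$ and
an $f$ with $f\res n\in X_{x\res n,\mu_n}$ for all $n$. Then $(x,f)$ is a
branch of $T^\sigma$.
\end{proof}

For a node $u=(s,t)$ of a tree $T$ and a real $x\notin p[T]$, let
$\rho^T_u(x)$ be the rank of $t$ in the wellfounded tree $T_x$ if
$s\subseteq x$, and let it be $0$ otherwise. The next lemma is the only place
where covering is used.

\begin{lemma}[Selection]\label{selection}
Let $\kappa<\lambda$ be an infinite cardinal and let
$\eta=(2^{2^\kappa})^+$. Let $V[g]$ be either $V$ itself or a
$\col(\omega,\kappa)$ extension of $V$. Suppose $T'\subseteq T$ are nonempty
trees in $\hod$, and $T'$ is $\eta$-Lindel\"of in $N$. Put
$B=\R^{V[g]}\setminus p[T]$. Then there is a sequence
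$\langle u_i:i<\omega\rangle\in\hod$ of nodes of $T'$ such that the tree
$$U=\{(x\res n,\langle\rho^T_{u_i}(x):i<n\rangle):x\in B,\ n<\omega\}$$
belongs to $\hod$ and satisfies $p[U]\cap p[T']=\emptyset$.
\end{lemma}
\begin{proof}
For $u\in T'$, let $\le_u$ be the prewellorder of $B$ induced by $\rho^T_u$.
The equivalence relation ${\le_u}={\le_v}$ on $T'$ is definable in $V[g]$ from
$T$ and $T'$, so it belongs to $\hod$. In $V[g]$ there are fewer than $\eta$
binary relations on the reals, and $\eta$ is a cardinal. So there is a
coloring $c:T'\to\eta$ in $\hod$ such that
$$c(u)=c(v)\iff{\le_u}={\le_v}.$$

Since $c\in N$, there is a set $\sigma\subseteq\eta$, countable in $N$, such
that $N\models p[(T')^\sigma]=p[T']$. We have $\eta<\lambda$, so there is a
set $\tau$, countable in $\hod$, with $\sigma\subseteq\tau\subseteq\eta$. In
$\hod$, choose nodes $u_i\in T'$ for $i<\omega$ that realize every color in
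$\tau\cap\tn{ran}(c)$. The resulting tree $U$ is definable in $V[g]$ from
parameters in $\hod$, so $U\in\hod$.

We claim that $p[U]\cap p[(T')^\tau]=\emptyset$. Work in $V[g]$, and suppose
that $(x,f)$ is a branch of $(T')^\tau$ and $x\in p[U]$. A branch of $U_x$
gives reals $x_k\in B$ such that $x_k\res k=x\res k$ and, for each $i$, the
value $\rho^T_{u_i}(x_k)$ is the same for all $k>i$. Let
$v_n=(x\res n,f\res n)$. Each $v_n$ has the color of some $u_i$, so
${\le_{v_n}}={\le_{u_i}}$. Hence $\rho^T_{v_n}(x_k)$ is eventually constant in
$k$, say with value $\beta_n$. For $k>n$, both $f\res n$ and $f\res(n+1)$ are
nodes of $T_{x_k}$, so $\rho^T_{v_{n+1}}(x_k)<\rho^T_{v_n}(x_k)$. Thus
$\beta_{n+1}<\beta_n$ for all $n$, which is absurd.

By absoluteness the claim holds in $N$. In $N$ we have
$p[(T')^\tau]=p[T']$, so $N\models p[U]\cap p[T']=\emptyset$. This statement
is again absolute.
\end{proof}

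Let $\mc T$ be the class of sets $A$ such that for every $\kappa<\lambda$
there are $\kappa$-complementing trees $T,S\in\hod$ with $p[T]=A$. It contains
every set that is $\ub$ via $\od$ trees. By the usual operations on trees, it
contains the clopen sets coded in $\hod$, and it is closed under complements,
unions of sequences indexed by an integer variable, finite intersections,
finite joins, and preimages by continuous functions coded in $\hod$.

\begin{proposition}\label{projections}
The class $\mc T$ is closed under projections.
\end{proposition}
\begin{proof}
Let $A\subseteq\R\times\R$ be in $\mc T$ and fix an infinite cardinal
$\kappa<\lambda$. Let $\eta=(2^{2^\kappa})^+$, and let $\delta$ be a Woodin
cardinal of $N$ with $\eta<\delta<\lambda$. Take $\delta$-complementing trees
$T_0,S_0\in\hod$ with $p[T_0]=A$ and $T_0$ nonempty. By Lemma~\ref{lindelof},
$T_0$ is $\eta$-Lindel\"of in $N$.

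Let $T$ be $T_0$ with its second coordinate absorbed into the ordinal
coordinate, so that $p[T]=\exists^\R A$. The two trees have the same nodes,
and $p[T^\sigma]=\exists^\R p[T_0^\sigma]$ for every coloring and every
$\sigma$. So $T$ is also $\eta$-Lindel\"of in $N$. Apply
Lemma~\ref{selection} with $T'=T$ and with $g\subseteq\col(\omega,\kappa)$
generic. In $V[g]$, the set $p[U]$ contains the complement of $p[T]$ and is
disjoint from $p[T]$. So $T$ and $U$ are $\kappa$-complementing.
\end{proof}

\begin{cor}\label{correct}
Let $A\in\mc T$. Then every set projective in $A$, with real parameters from
$\hod$, belongs to $\mc T$. Each nonempty such set has an element in $\hod$,
and
$$\langle H(\omega_1)^{\hod},\in,A\cap\hod\rangle\preceq
\langle H(\omega_1),\in,A\rangle.$$
\end{cor}
\begin{proof}
The first assertion follows by induction on formulas from
Proposition~\ref{projections}. A nonempty set in $\mc T$ is the projection of a
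tree in $\hod$, and that tree has a branch in $\hod$. By the Tarski--Vaught
test, the reals of $\hod$ form an elementary substructure of second order
arithmetic with a predicate for $A$. The last assertion follows by coding
hereditarily countable sets with reals.
\end{proof}

\begin{theorem}\label{upward}
Let $C$ be $\ub$ via $\od$ trees and let $\varphi(C)$ be a $\sig$ statement.
If $\hod\models\varphi(C\cap\hod)$, then $\varphi(C)$ is true.
\end{theorem}
\begin{proof}
Let $\bar B$ be a witness in $\hod$ and let $B$ be its reinterpretation in $V$.
By Fact~\ref{ghfacts}, $B$ is $\ub$ via $\od$ trees and $\bar B=B\cap\hod$.
Corollary~\ref{correct}, applied to the join of $B$ and $C$, shows that $B$ is
a witness in $V$.
\end{proof}

\section{Finding scales that are OD and uB (main theorem)}\label{sec:scales}

Fix a set $A$ that is $\ub$ via $\od$ trees and has infinite Wadge rank. Our
goal is to find a set in $\Lambda$ to which $A$ is Wadge reducible.

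Fix an effective coding $z\mapsto f_z$ of the continuous functions by reals.
Ordering the reals $z$ by the Wadge rank of $f_z^{-1}[A]$ gives a prewellorder
that is projective in $A$. Let $\xi$ be its length, so that $\xi$ exceeds the
Wadge rank of $A$. Choose $D\in\Gamma^\infty$ coding both $(A,\R)^\#$ and a
scale on $(A,\R)^\#$, and let
$$M=L(D,\R).$$
Every set of reals in $L(A,\R)$ is Wadge reducible to $D$.

Use the prewellorder to code the elements of $(\omega\times\xi)^{<\omega}$ by
reals. By the Moschovakis coding lemma \cite[7D]{moschovakis}, applied in $M$,
there is a relation $P\subseteq\R\times\R$, projective in $A$ without
parameters, with the following property. If $T(z)$ denotes the set of nodes
having a code $y$ with $(z,y)\in P$, then every subset of
$(\omega\times\xi)^{<\omega}$ in $M$ is $T(z)$ for some real $z$. Each $T(z)$
belongs to $M$. The relations ``$T(z)$ is a tree'' and ``$x\in p[T(z)]$'' are
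projective in $A$.

\begin{lemma}\label{choosez}
There is a real $z\in\hod$ such that $T(z)$ is a tree and the complement of
$p[T(z)]$ is not $\xi$-Suslin in $M$.
\end{lemma}
\begin{proof}
Every $\xi$-Suslin set of $M$ is projective in $A$. So $(A,\R)^\#$ is Suslin
in $M$ but is not $\xi$-Suslin there, and hence $M$ has a Suslin cardinal
above $\xi$. By Fact~\ref{adfacts}, some real $z$ has the stated property. The
property says that $T(z)$ is a tree, and that there is no $z'$ such that
$T(z')$ is a tree projecting to the complement of $p[T(z)]$. This is
projective in $A$, so Corollary~\ref{correct} gives such a $z$ in $\hod$.
\end{proof}

Fix this $z$, and put $T=T(z)$, $E=p[T]$, and $B=\R\setminus E$. The tree $T$
is $\od$ and belongs to $M$. Also $E\in\mc T$ by Corollary~\ref{correct}.

\begin{lemma}\label{einlambda}
The set $E$ belongs to $\Lambda$.
\end{lemma}
\begin{proof}
By (\ref{tame}), $E$ has a scale that is $\od$ and $\ub$. We must find one for
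$B$.

Let $\eta=(2^{2^\omega})^+$, and let $\delta$ be a Woodin cardinal of $N$ with
$\eta<\delta<\lambda$. Let $h\subseteq\col(\omega,\delta)$ be generic over
$V$, and let
$$j:M\to M^*=L(D^h,\R^{V[h]})$$
be as in Fact~\ref{basic}. Then $j(A)=A^h$ and $j(E)=E^h$. Put $T^*=j(T)$.
This is the tree coded by $z$ relative to $A^h$. Since $z\in\hod$ and $A^h$ is
the projection of a tree in $\hod$, we have $T^*\in\hod$. In $V[h]$ we have
$p[T^*]=E^h$, so in $V$ we have $p[T^*]=E$. Since $E\in\mc T$, there is a tree
$S\in\hod$ that projects to the complement of $E^h$ in $V[h]$.

For $u\in T^*$, let $\le_u$ be the prewellorder of $B$ induced by
$\rho^{T^*}_u$. Note that $B$ consists of reals of $V$ only, so ${\le_u}\in V$.
In $V$, define
$$T'=\{u\in T^*:{\le_v}\text{ is }\ub\text{ for every initial segment $v$ of
$u$}\}.$$
This tree belongs to $\hod$.

\begin{claim}
In $V[h]$ we have $p[T']=p[T^*]$.
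\end{claim}

By Fact~\ref{adfacts}, there is a countable set $\mc U$ witnessing that $T$ is
weakly homogeneous in $M$. Then $j(\mc U)=j[\mc U]$ witnesses that $T^*$ is
weakly homogeneous in $M^*$. Suppose $T_s\in\mu\in\mc U$. For $x,y\in B$ let
$$X_{s,x,y}=\{t\in T_s:\rho^T_{(s,t)}(x)\le\rho^T_{(s,t)}(y)\},$$
and write $x\le_{s,\mu}y$ if $X_{s,x,y}\in\mu$. The relation $\le_{s,\mu}$
belongs to $M$, so it is $\ub$. Let
$$Y_{s,\mu}=\{t\in T^*_s:{\le_{(s,t)}}={\le_{s,\mu}}\}.$$
By elementarity, $j(X_{s,x,y})=\{t\in T^*_s:x\le_{(s,t)}y\}$. So $Y_{s,\mu}$
is the intersection, over all $x,y\in B$, of whichever of $j(X_{s,x,y})$ and
$T^*_s\setminus j(X_{s,x,y})$ lies in $j(\mu)$. The set $B$ is countable in
$V[h]$, so it belongs to $M^*$ and is countable there. Hence $Y_{s,\mu}$ is
definable in $M^*$ from $T^*$, $B$, $s$, and $j(\mu)$, uniformly in $s$ and
$\mu$. By countable completeness, $Y_{s,\mu}\in j(\mu)$.

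Now let $x\in p[T^*]$ be a real of $V[h]$. In $M^*$, take a complete tower
$\langle j(\mu_n):n<\omega\rangle$ for $x$, where each $\mu_n\in\mc U$. By
elementarity $T_{x\res n}\in\mu_n$. The sequence
$\langle Y_{x\res n,\mu_n}:n<\omega\rangle$ belongs to $M^*$, so there is an
$f$ with $f\res n\in Y_{x\res n,\mu_n}$ for all $n$. Each relation
$\le_{(x\res n,f\res n)}$ is then $\ub$ in $V$, so $(x,f)$ is a branch of
$T'$. This proves the claim.

By the claim, $T'$ and $S$ are $\delta$-complementing. So $T'$ is
$\eta$-Lindel\"of in $N$ by Lemma~\ref{lindelof}. Also $p[T']=E$ in $V$, and
$E$ is nonempty by Lemma~\ref{choosez}. Apply Lemma~\ref{selection} to
$T'\subseteq T^*$, with $\kappa=\omega$ and $V[g]=V$. We obtain a sequence
$\langle u_i:i<\omega\rangle\in\hod$ of nodes of $T'$ whose tree $U$ projects
to $B$.

The sequence $Q=\langle{\le_{u_i}}:i<\omega\rangle$ is $\od$. It is $\ub$
because each $u_i$ lies in $T'$. Let $U_0$ be defined like $U$, but with the
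rank of $x$ in $\le_{u_i}$ in place of $\rho^{T^*}_{u_i}(x)$. This only renames
the ordinals in each coordinate, so $p[U_0]=B$. The tree $U_0$ is $\od$ and
belongs to $L(Q,\R)$. By (\ref{tame}), $B$ has a scale that is $\od$ and
$\ub$.
\end{proof}

\begin{lemma}\label{above}
There is a set $F\in\Lambda$ such that $A$ is Wadge reducible to $F$.
\end{lemma}
\begin{proof}
Consider the statement that there is a $\ub$ set $F$ which is the join of a
scale $\vec\chi$ on $\R\setminus E$ with $(\vec\chi,\R)^\#$. This is a true
$\sig$ statement about $E$. By Lemma~\ref{einlambda} and Fact~\ref{ghfacts},
it has a witness $F\in\Lambda$. Every set of reals in $L(\vec\chi,\R)$ is
Wadge reducible to $F$, so it suffices to show that $A\in L(\vec\chi,\R)$.

Suppose not. By Wadge's lemma, every set of reals in $L(\vec\chi,\R)$ is Wadge
reducible to $A$. In particular $L(\vec\chi,\R)\subseteq M$. Under $\ad$, the
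ordinal $\Theta$ is the supremum of the Wadge ranks, so
$\Theta^{L(\vec\chi,\R)}\le\xi$. Thus the tree of the scale $\vec\chi$ is a
tree on $\omega\times\xi$ that belongs to $M$ and projects to $B$. This
contradicts Lemma~\ref{choosez}.
\end{proof}

\begin{theorem}[Main Theorem]\label{main}
Suppose there is a proper class of Woodin cardinals and there is a covering
pair. Let $C$ be $\ub$ via $\od$ trees. Then $C\in\Lambda$, and for every
$\sig$ statement $\varphi(C)$,
$$V\models\varphi(C)\iff\hod\models\varphi(C\cap\hod).$$
\end{theorem}
\begin{proof}
Let $A$ be the join of $C$ with a complete $\Sigma^1_1$ set. Then $A$ is $\ub$
via $\od$ trees and has infinite Wadge rank. By Lemma~\ref{above}, $C$ is
Wadge reducible to some $F\in\Lambda$.

By Fact~\ref{ghfacts}, the join of $C$ and $F$ belongs to $\mc T$. The set of
$w$ such that $C=f_w^{-1}[F]$ is nonempty and projective in this join. By
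Corollary~\ref{correct}, it has an element $w\in\hod$. Take scales on $F$ and
on its complement that are $\od$ and $\ub$, and compose their norms with
$f_w$. Since $f_w$ is continuous, the results are scales on $C$ and on its
complement, and they are again $\od$ and $\ub$. So $C\in\Lambda$.

The implication from left to right now follows from Theorem~\ref{ghthm}. The
converse is Theorem~\ref{upward}.
\end{proof}

By \cite[Theorem 7.4 and Proposition 3.1]{gh}, the same hypotheses therefore
imply that the $\ub$ sets of $\hod$ are closed under scales, sharps, and
projections, and that $\hod\models$ ``$L(\bar C,\R)\models\ad^+$ for every
$\ub$ set $\bar C$.''

\begin{cor}\label{cases}
Suppose there is a proper class of Woodin cardinals. The conclusion of
Theorem~\ref{main} holds if any one of the following holds:
\begin{itemize}
\item[a)] For some limit $\lambda$ of Woodin cardinals, every countable
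bounded subset of $\lambda$ is contained in a set that is countable in $\hod$.
\item[b)] Some strong limit cardinal is a limit of Woodin cardinals of $\hod$.
\item[c)] There is a supercompact cardinal and the $\hod$ hypothesis holds.
\end{itemize}
\end{cor}
\begin{proof}
For a) take $N=V$, and for b) take $N=\hod$. For c), let $\lambda$ be
supercompact. Goldberg \cite{goldberg} proved from the $\hod$ hypothesis that
$\lambda$ is supercompact in an inner model $N$ of $\zfc$ such that
$\hod\subseteq N$ and ${}^{<\lambda}\hod\cap N\subseteq\hod$. Then $\lambda$ is
a limit of Woodin cardinals of $N$, and every $\omega$-sequence of ordinals in
$N$ belongs to $\hod$. So $(N,\lambda)$ is a covering pair.
\end{proof}

\section{Downward to smaller inner models}\label{sec:small}

We no longer assume that there is a covering pair.

\begin{definition}
Let $Z\in\Gamma^\infty$. An inner model $H$ of $\zfc$ is \emph{$Z$-closed} if
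for every poset $\mathbb P\in H$ there is a name $\tau\in H$ such that
$\tau^g=Z^g\cap H[g]$ whenever $g\subseteq\mathbb P$ is generic over $V$.
\end{definition}

There is a canonical candidate for $\tau$. Fix a set $R\in H$ of
$\mathbb P$-names for reals that names every real of every
$\mathbb P$-extension of $H$, and put
\begin{equation}\label{term}
\tau=\{(\dot x,p)\in R\times\mathbb P:
p\Vdash^V_{\mathbb P}\dot x\in Z^{\dot g}\}.
\end{equation}
This name is definable from $Z$, $R$, and $\mathbb P$. So $\hod_{\{Z\}}$ is
always $Z$-closed, and $\hod$ is $Z$-closed if $Z$ is $\od$.

A \emph{full witness} for a $\sig$ statement $\varphi(C)$ is a join $Z$ of the
following:
\begin{itemize}
\item The set $C$, and a set $B$ with
$\langle H(\omega_1),\in,B,C\rangle\models\psi$.
\item Scales on $B$ and on its complement.
\item The satisfaction relation of second order arithmetic with predicates for
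$B$ and $C$.
\item The relation $\{(n,x,i,m):F_n(x)(i)=m\}$, where $F_n$ is a Skolem
function for the $n$th formula of that structure.
\end{itemize}
Being a full witness is first order over $\langle H(\omega_1),\in,Z,C\rangle$.
If $C$ is $\ub$ and $\varphi(C)$ is true, then there is a $\ub$ full witness.
Indeed, by Fact~\ref{basic} the satisfaction relation has a $\ub$ scale, and
its leftmost branches provide the Skolem functions.

\begin{lemma}\label{transfer}
Let $Z$ be a $\ub$ full witness for $\varphi(C)$ and let $H$ be $Z$-closed.
If $k$ is generic over $V$ for a poset in $H$, then
$H[k]\models\varphi(C^k\cap H[k])$.
\end{lemma}
\begin{proof}
By Fact~\ref{basic}, $Z^k$ is a full witness for $\varphi(C^k)$ in $V[k]$.
Using names for two-step iterations, we see that $H[k]$ is $Z^k$-closed in
$V[k]$. So we may assume that the poset is trivial.

We have $Z\cap H\in H$, so the reals of $H$ are closed under each $F_n$. Hence
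$\langle H(\omega_1)^H,\in,B\cap H,C\cap H\rangle\models\psi$. It remains to
show that $B\cap H$ is $\ub$ in $H$.

Let $g\subseteq\col(\omega,\kappa)$ be generic over $V$. The set $Z^g$ codes a
scale on $B^g$, and the restrictions of its prewellorders to $B^g\cap H[g]$
form a sequence in $H[g]$. Let $T^g\in H[g]$ be the tree of the norms given by
these restricted prewellorders. Every element of $B^g\cap H[g]$ is in $p[T^g]$,
and $p[T^g]\subseteq B^g$ by the limit property of the scale. Moreover, a
single name $\dot T\in H$ is interpreted as $T^g$ by every such $g$.

If $\pi\in H$ is an automorphism of $\col(\omega,\kappa)$, then
$V[\pi[g]]=V[g]$ and $H[\pi[g]]=H[g]$, so $T^{\pi[g]}=T^g$. By homogeneity, no
two conditions decide a statement $t\in\dot T$ differently. So $T^g$ is a fixed
tree $T\in H$. In the same way, the scale on the complement of $B$ gives a
tree $S\in H$. The trees $T$ and $S$ are $\kappa$-complementing in $H$, and
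$p[T]\cap H=B\cap H$.
\end{proof}

\begin{theorem}\label{small}
Suppose there is a proper class of Woodin cardinals.
\begin{itemize}
\item[1)] Every true $\sig$ statement without parameters holds in the generic
$\hod$, in the mantle, and in all of their set forcing extensions.
\item[2)] If $C\in\Lambda$ and $\varphi(C)$ is a true $\sig$ statement, then
every set forcing extension of $\hod$ satisfies $\varphi$ of the
reinterpretation of $C\cap\hod$.
\end{itemize}
\end{theorem}
\begin{proof}
Every condition belongs to a filter generic over $V$. So it suffices to
consider extensions by such filters.

For 2), the existence of a $\ub$ full witness is a true $\sig$ statement about
$C$. By Fact~\ref{ghfacts}, there is a full witness $Z$ that is $\od$ and
$\ub$. Then $\hod$ is $Z$-closed, and Lemma~\ref{transfer} applies. The set
$C^k\cap\hod[k]$ is the reinterpretation of $C\cap\hod$ because $C$ is $\ub$
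via $\od$ trees.

For 1), let $\varphi$ be true. Both the generic $\hod$ and the mantle satisfy
$\zfc$ \cite{fhr,usuba}. By Lemma~\ref{transfer}, it suffices to find a $\ub$
full witness $Z$ for which both are $Z$-closed.

Take $D_0\in\Gamma^\infty$ such that $L(D_0,\R)$ contains a full witness. By
Woodin's $\Sigma^2_1$ basis theorem \cite[Theorem 7.1]{steel}, it contains one
that is $\Delta^2_1$ in $L(D_0,\R)$. Let $\theta_0$ and $\theta_1$ be
$\Sigma^2_1$ formulas defining this witness and its complement there. Call
$D\in\Gamma^\infty$ \emph{good} if, in $L(D,\R)$, the formulas $\theta_0$ and
$\theta_1$ define complementary sets, the first of which is a full witness for
$\varphi$. The models $L(D,\R)$ are nested and $\Sigma^2_1$ formulas persist
upward among them. So all good $D$ yield the same set $Z$.

Using sharps, the existence of a good $D$ is a $\sig$ statement. Every ground
and every set forcing extension $W$ of $V$ has a proper class of Woodin
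cardinals \cite{hw}. So by Fact~\ref{basic}, each such $W$ has a good set, and
the definition of $Z$ yields a $\ub$ set $Z_W$ of $W$. A good $D$ remains good
when it is joined with $Z_W$. So part 2) of Fact~\ref{basic} shows that
$Z_{W[k]}=(Z_W)^k$ for every $k$ generic over $W$. In particular,
$Z_W=Z_{W[k]}\cap W$.

It follows that if $\mathbb P,R\in W$, then $W$ and $W[k]$ compute the same
set (\ref{term}). Indeed, if $g\subseteq\mathbb P$ is generic over $W[k]$,
then $W[g]$ is a ground of $W[k][g]$, so $Z_{W[g]}=Z_{W[k][g]}\cap W[g]$.

If $\mathbb P$ and $R$ are in the mantle, then every ground computes the name
$\tau$ of (\ref{term}), so $\tau$ is in the mantle. If $\mathbb P$ and $R$ are
in the generic $\hod$, then in every set forcing extension $\tau$ is definable
from these two hereditarily ordinal definable sets, so $\tau$ is in the
generic $\hod$. Thus both models are $Z$-closed.
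\end{proof}

\section{The L\'evy collapse of HOD}\label{sec:levy}

We use two forms of Vop\v{e}nka's theorem \cite[Theorem 15.46]{jech}. First,
if $Z\subseteq\R$, then $\hod_{\{Z\}}$ is a generic extension of $\hod$ by the
algebra of $\od$ subsets of $\mc P(\R)$. Second:
\begin{equation}\label{vop}
\parbox{0.82\textwidth}{Every real in a $\col(\omega,\gamma)$ extension $V[h]$
lies in a model $\hod[K]\subseteq V[h]$, where $K$ is generic over $\hod$ for
a poset of size at most $2^{2^\gamma}$.}
\end{equation}
To see this, code a name for the real by a subset of $\gamma$. Add this subset
to $\hod$ by Vop\v{e}nka's theorem, and then add $h$.

\begin{lemma}\label{samereals}
Let $\nu$ be inaccessible. There is a set forcing extension $V'$ of $V$
containing a filter $g\subseteq\col(\omega,{<}\nu)$, generic over $\hod$, such
that $\hod[g]$ and $V'$ have the same reals.
\end{lemma}
\begin{proof}
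Let $k\subseteq\col(\omega,{<}\nu)$ be generic over $V$, and work in $V[k]$.
Let $\mathbb Q$ be the set of filters that are generic over $\hod$ for
$\col(\omega,{<}\beta)$ for some $\beta<\nu$, ordered by extension. We call
$\beta$ the length of the condition. Note that $\mc P(\alpha)\cap\hod$ is
countable for every $\alpha<\nu$.

Suppose $q\in\mathbb Q$ has length $\beta\le\alpha\le\nu$, and $I\in\hod$ is
dense in $\col(\omega,{<}\alpha)$. By the genericity of $q$, there is a
$p\in I$ with $p\res\beta\in q$, and $q$ extends to a condition containing
$p$. Hence the union $g$ of a $\mathbb Q$-generic filter is generic over $\hod$
for $\col(\omega,{<}\nu)$.

Next, let $q\in\mathbb Q$ and let $x$ be a real. By (\ref{vop}), $q$ and $x$
lie in an extension of $\hod$, contained in $V[k]$, by a poset of size less
than $\nu$. This is also an extension of $\hod[q]$ by a poset of size less
than $\nu$. The collapse absorbs that poset, so $q$ extends to some $q'$ with
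$x\in\hod[q']$. Hence every real of $V[k]$ lies in $\hod[g]$.

It remains to show that $\mathbb Q$ adds no reals. Fix $q_0\in\mathbb Q$ and a
sequence of dense open sets $\langle J_n:n<\omega\rangle$. Let $X$ be a
countable elementary submodel of a large $H(\theta)$ containing these objects
and $\mathbb Q$, and let $\alpha=X\cap\nu$. Enumerate the dense subsets of
$\col(\omega,{<}\alpha)$ in $\hod$ as $\langle I_n:n<\omega\rangle$. Given
$q_n\in X$, choose $p\in I_n$ as in the second paragraph. The finite set $p$
belongs to $X$, so $q_n$ extends to some $q_{n+1}\in J_n\cap X$ that contains
$p$. Then $\bigcup_nq_n$ is generic over $\hod$ for $\col(\omega,{<}\alpha)$.
So it is a condition that extends $q_0$ and lies in every $J_n$.

Take $V'$ to be a $\mathbb Q$-generic extension of $V[k]$.
\end{proof}

\begin{theorem}\label{levy}
Suppose there is a proper class of Woodin cardinals. Let $\nu$ be
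inaccessible, let $C$ be $\ub$ via $\od$ trees, and let $\bar C=C\cap\hod$. A
$\sig$ statement $\varphi(C)$ is true if and only if $\col(\omega,{<}\nu)$
forces $\varphi(\bar C^{\dot g})$ over $\hod$.
\end{theorem}
\begin{proof}
Suppose $\varphi(C)$ is true, and let $Z$ be a $\ub$ full witness. The model
$H=\hod_{\{Z\}}$ is $Z$-closed, and it is an extension of $\hod$ by a poset of
size less than $\nu$. Let $k\subseteq\col(\omega,{<}\nu)$ be generic over $V$.
By Lemma~\ref{transfer}, $H[k]\models\varphi(C^k\cap H[k])$. The model $H[k]$
has the form $\hod[g]$ for a generic $g\subseteq\col(\omega,{<}\nu)$, and the
$\od$ trees for $C$ show that $C^k\cap H[k]=\bar C^g$. By homogeneity,
$\varphi(\bar C^{\dot g})$ is forced.

Conversely, suppose it is forced. Take $V'$ and $g$ from
Lemma~\ref{samereals}, and let $B$ be a witness for $\varphi(\bar C^g)$ in
$\hod[g]$. The models $\hod[g]$ and $V'$ have the same reals, and $\bar C^g$
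is the reinterpretation of $C$ in $V'$. By Fact~\ref{basic}, it suffices to
show that $B$ is $\ub$ in $V'$.

Let $\gamma\ge\nu$ be a cardinal at least the size of the forcing that
produces $V'$. A $\col(\omega,\gamma)$ extension of $V'$ is also a
$\col(\omega,\gamma)$ extension of $V$, and in it $g$ is coded by a real. So
by (\ref{vop}), each real $x$ of this extension lies, together with $g$, in an
extension of $\hod$ by a poset of size at most $\gamma'=2^{2^\gamma}$. Then
$x$ lies in an extension of $\hod[g]$ by a poset of size at most $\gamma'$.
Therefore any trees for $B$ that are $\gamma'$-complementing in $\hod[g]$ are
$\gamma$-complementing in $V'$.
\end{proof}

So the equivalence in Theorem~\ref{main} holds for all $C$ and $\varphi$
exactly when $\sig$ statements with $\ub$ parameters are absolute between
$\hod$ and its $\col(\omega,{<}\nu)$ extension. This reduces the two open
questions to a question about generic absoluteness in $\hod$.

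\end{document}
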